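\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}

\newtheorem{thmX}{Theorem}
\newtheorem{corX}[thmX]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\Fp}{\mathbf F}
\newcommand{\Sph}{\mathbf S}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cad}{\mathrm{Cat}_{\mathrm{ad}}^{\mathrm{idem}}}
\newcommand{\Cp}{\mathrm{Cat}^{\mathrm{perf}}}
\newcommand{\Mp}{\mathcal M\mathrm{ot}_{\mathrm{pst}}}
\newcommand{\Mc}{\mathcal M\mathrm{ot}_{\mathrm{pst}}^{\mathrm{cn}}}
\newcommand{\Ml}{\mathcal M_{\mathrm{loc}}}
\newcommand{\U}{\mathcal U}
\newcommand{\Ul}{\mathcal U_{\mathrm{loc}}}
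\newcommand{\Cyc}{\mathrm{CycSp}}
\newcommand{\env}{\mathrm{env}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Calk}{Calk}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ac}{Ac}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Prestable motives and localizing motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the category $\Mp$ of prestable motives of Levy--Liang--Sosnilo with the category of localizing motives of Blumberg--Gepner--Tabuada. We prove that the comparison functor induces an equivalence on mapping spectra whenever the target is bounded below. In particular, connective prestable motives embed fully faithfully into localizing motives, and every finitary localizing invariant of additive categories extends to a localizing invariant of stable categories.

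We then show that the boundedness hypothesis cannot be removed: the comparison functor is not full. We also prove that $\Mp$ is not dualizable, and hence not rigid.
\end{abstract}

\tableofcontents

\section*{Introduction}

Localizing invariants are usually defined on stable categories, yet many theorems about them, such as the Dundas--Goodwillie--McCarthy theorem, concern connective rings. It is therefore natural to ask whether one obtains a different theory by working with additive categories from the start.

This can be phrased in terms of motives. Let $\Ul\colon\Cp\to\Ml$ be the universal finitary localizing invariant of \cite{BGT}. Levy, Liang and Sosnilo \cite{LLS} constructed its additive counterpart $\U\colon\Cad\to\Mp$, which also receives the motives of dualizable additive categories. Stabilization induces a colimit-preserving functor
\[
\Phi\colon\Mp\to\Ml .
\]
One of their main theorems \cite[Theorem 7.17]{LLS} states that the unit of $\Mp$ corepresents nonconnective $K$-theory. Equivalently, $\Phi$ induces an equivalence on maps \emph{out of the unit}. They leave all other mapping spectra open.

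More is known on the stable side. Efimov proved that $\Ml$ is rigid and gave a formula for its mapping spectra \cite{Efi}, and Ramzi showed that it is not compactly generated \cite{Ram}. The functor $\Phi$ is not essentially surjective, by \cite[Theorem 7.1]{Efi} or \cite[Theorem 7.11]{LS}.

Our first result replaces the unit by an arbitrary source. Let $\Mc\subset\Mp$ be the closure of the motives $\U(A)$ under colimits and extensions. We call $X$ \emph{bounded below} if some suspension of $X$ lies in $\Mc$.

\begin{thmX}[Theorem \ref{thm:main}]\label{A}
Let $X,Y\in\Mp$, with $X$ bounded below. Then
\[
\map_{\Mp}(Y,X)\xrightarrow{\ \sim\ }\map_{\Ml}(\Phi Y,\Phi X).
\]
In particular, $\Mc\to\Ml$ is fully faithful.
\end{thmX}

This answers \cite[Question 7.31]{LLS} affirmatively. For additive categories $A,B$ with $A$ countable, Efimov's formula now gives
\[
\map_{\Mp}(\U(A),\U(B))\simeq\Omega^2K\big(\Fun^{\mathrm{ex}}(\Stab A,\Calk^2\Stab B)\big).
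\]
Along the way we identify the small objects of $\Mc$.

\begin{thmX}[Theorems \ref{thm:ext} and \ref{thm:main}]\label{B}
The motives of countable additive categories are closed under extensions and countable colimits. They are exactly the $\omega_1$-compact objects of $\Mp$ that lie in $\Mc$.
\end{thmX}

We also obtain a positive answer to \cite[Question 7.32]{LLS}, in the following form.

\begin{corX}[Corollary \ref{cor:extend}]\label{C}
Every $\omega_1$-finitary (in particular, every finitary) localizing invariant $\Cad\to\Sp$ extends along $\Stab$ to an $\omega_1$-finitary localizing invariant $\Cp\to\Sp$.
\end{corX}

We do not claim that the extension of a finitary invariant is finitary.

The authors of \cite{LLS} expressed doubt that $\Phi$ is fully faithful on all of $\Mp$, and asked whether $\Mp$ is rigid \cite[Question 7.33]{LLS}. Our last result settles both points, and shows that the hypothesis of Theorem \ref{A} is needed.

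\begin{thmX}[Theorems \ref{thm:notfull} and \ref{thm:notdual}]\label{D}
\leavevmode
\begin{enumerate}
\item The functor $\Phi$ is not full. Fullness already fails for maps from $\fib(\U(\Z[y])\to\U(\Z[y^{\pm1}]))$ to a countable sum of shifts of motives of finite fields.
\item The category $\Mp$ is not dualizable. In particular, it is not rigid.
\end{enumerate}
\end{thmX}

The difficulty in Theorem \ref{A} is that the functors in Efimov's formula have unbounded weight amplitude, so they do not visibly act on invariants of additive categories. We present the underlying additive category of $\Calk^2\Stab B$ as an additive quotient of a category of chain complexes, and apply an Euler characteristic to that category. This is an $\infty$-categorical form of Schlichting's suspension of Frobenius pairs \cite{Sch}, and Proposition \ref{prop:quot} is a version of the silting reduction of Iyama--Yang \cite{IY}. Theorem \ref{B} also uses the big injective objects of Levy--Sosnilo \cite{LS} and a case of the directed resolutions of \cite{Efi}. The obstruction behind Theorem \ref{D} is the theorem of Antieau--Nikolaus \cite{AN} that $\THH(\Fp_p)$ is discrete as a cyclotomic spectrum, applied at infinitely many primes at once.

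\subsection*{Outline}
In Section \ref{s1}, we collect preliminaries on motives and Calkin categories. In Section \ref{s2}, we introduce Frobenius presentations. In Section \ref{s3}, we compute maps into motives of additive categories and prove Corollary \ref{C}. In Section \ref{s4}, we study extensions and prove Theorems \ref{A} and \ref{B}. In Section \ref{s5}, we prove Theorem \ref{D}.

\subsection*{Conventions and notations}
\begin{itemize}
\item Categories are $\infty$-categories, and $\map$ denotes mapping spectra. Small stable and additive categories are idempotent complete, and so are their quotients.
\item A short exact sequence in $\Cad$ or $\Cp$ is a cofiber sequence whose first functor is fully faithful. A localizing invariant is a reduced functor to a stable category taking these to cofiber sequences. It is finitary (resp.\ $\omega_1$-finitary) if it preserves filtered (resp.\ $\omega_1$-filtered) colimits.
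\item $\Stab\colon\Cad\to\Cp$ is left adjoint to the forgetful functor. It preserves and reflects short exact sequences. If a retract-closed additive subcategory $A$ of a stable category has connective mapping spectra, its thick closure is $\Stab A$; see \cite{Sos}. We write $\Ul(A)$ for $\Ul(\Stab A)$. A motivic equivalence is a functor inverted by $\Ul$.
\item A small category is \emph{countable} if it is $\omega_1$-compact in $\Cad$ or $\Cp$. For a stable category this means that its homotopy category is countable \cite{RSW}.
\item A category is \emph{flasque} if it has an additive endofunctor $T\simeq\id\oplus T$. Product-preserving functors from $\Cad$ or $\Cp$ to a stable category vanish on flasque categories.
\item $B^{(I)}$ is the coproduct of $I$ copies of $B$. For a class $\mc X$ of objects of a stable category, $\la\mc X\ra$ is the closure of $\mc X\cup\{0\}$ under extensions and retracts.
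\item $R$ denotes the right adjoint of $\Phi$.
\end{itemize}

\section{Preliminaries: motives and Calkin categories}\label{s1}

\subsection{Motives}
For $\mc D\in\Cp$, put $\Calk\mc D=\Ind(\mc D)^{\omega_1}/\mc D$. Since $\Ind(\mc D)^{\omega_1}$ is flasque, localizing invariants take $\Calk$ to suspension. Our main input on $\Ml$ is the following theorem.

\begin{thm}[{\cite[Theorem 0.4]{Efi}}]\label{thm:efi}
Let $\mc A,\mc D\in\Cp$, with $\mc A$ countable. For $\mc C=\Calk^2\mc D$, the canonical map
\[
K(\Fun^{\mathrm{ex}}(\mc A,\mc C))\to\map_{\Ml}(\Ul(\mc A),\Ul(\mc C))
\]
is an equivalence.
\end{thm}

The canonical map is defined for every $\mc C\in\Cp$, is natural in $\mc C$, and sends a functor to the induced map of motives. We also need some control of size.

\begin{lem}\label{lem:size}
\leavevmode
\begin{enumerate}
\item If $A\in\Cad$ is countable, then $\U(A)$ and $\Ul(A)$ are $\omega_1$-compact. Hence $R$ preserves $\omega_1$-filtered colimits.
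\item If $C\in\Cad$ and $\U(C)$ is $\omega_1$-compact, then $\U(C)$ is the motive of a countable additive category.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Both categories of motives are localizations of spectral presheaves on compact categories at maps between $\omega_1$-compact objects; see \cite[Remark 7.6]{LLS} and \cite{BGT,RSW}. The presheaf represented by a countable category is $\omega_1$-compact. The last claim follows because the $\U(A)$ generate $\Mp$.

(2) Write $C$ as an $\omega_1$-filtered colimit of countable categories $C_\alpha$. Some $p_0\colon\U(C_{\alpha_0})\to\U(C)$ has a section $s_0$. The endomorphisms $\id$ and $s_0p_0$ become homotopic in $\U(C)$, hence in some $\U(C_{\alpha_1})$. Iterating gives a sequence whose transition maps factor through $\U(C)$ via these sections. Thus $\U(\colim_nC_{\alpha_n})\simeq\U(C)$.
\end{proof}

\subsection{Pairs}
It is convenient to keep additive categories inside stable ones.

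\begin{de}
A \textbf{pair} $(\mc F,\mc X)$ consists of $\mc F\in\Cp$ and a full subcategory $\mc X=\la\mc X\ra$, which we regard as an object of $\Cad$. Morphisms of pairs are exact functors preserving the subcategories. A pair is \textbf{split} if $\map_{\mc F}(x,y)$ is connective for all $x,y\in\mc X$.
\end{de}

Two operations on pairs will be used. First, Waldhausen's construction gives a simplicial pair $(S_\bullet\mc F,S_\bullet\mc X)$, where $S_n\mc X$ consists of the sequences $0=x_0\to\dots\to x_n$ with all $x_i/x_{i-1}\in\mc X$.

Second, let $\mc X^\env\subset\Ind(\mc F)^{\omega_1}$ be the class of colimits of sequences $0=x_0\to x_1\to\cdots$ with all $x_i/x_{i-1}\in\mc X$. It is closed under countable sums. We put
\[
(\mc F,\mc X)'=(\Calk\mc F,\mc X'),\qquad \mc X'=\la\text{image of }\mc X^\env\ra .
\]
For a biexact functor $N\colon\mc F^{\mathrm{op}}\times\mc F\to\Sp$ and for $x=\colim x_n$, $y=\colim y_m$ in $\mc X^\env$, set
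\[
N'(x,y)=\cofib\big(\colim_m\lim_nN(x_n,y_m)\to\lim_n\colim_mN(x_n,y_m)\big).
\]
For $N=\map_{\mc F}$, this is the usual formula for mapping spectra in the Verdier quotient $\Calk\mc F$.

\begin{lem}\label{lem:conn}
Suppose that $N$ is $(-1)$-connective on $\mc X\times\mc X$ and that $\colim_mN(w,y_m)$ is connective for every $w\in\mc X$. Then $N'(x,y)$ is connective.
\end{lem}
\begin{proof}
The limit of a tower that starts at $0$ and has $k$-connective fibers is $k$-connective, by the Milnor sequence. So $N'(x,y)$ is the cofiber of a map from a $(-1)$-connective spectrum to a connective one.
\end{proof}

If $(\mc F,\mc X)$ is split, then $\mc X^\env$ consists of countable sums, and $(\mc F,\mc X)'$ is split. In this case $\mc X'$ is the additive Calkin construction of \cite[Theorem 7.18]{LLS}. It depends only on the additive category $\mc X$ and sits in a natural short exact sequence
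\begin{equation}\label{eq:calk}
\mc X\to\mc X^{\mathrm{big}}\to\mc X',
\end{equation}
where the flasque category $\mc X^{\mathrm{big}}$ consists of the retracts of countable sums.

\begin{lem}\label{lem:bounded}
Let $\mc J\subset\Ind(\mc D)^{\omega_1}$ be closed under countable sums, and suppose that its thick closure contains $\mc D$. Suppose that $H=\la\text{image of }\mc J\ra\subset\Calk\mc D$ has connective mapping spectra. Then $\Stab H\to\Calk\mc D$ is a motivic equivalence. In particular, $\Stab(B')\to\Calk\Stab B$ is a motivic equivalence for every $B\in\Cad$.
\end{lem}
\begin{proof}
The functor is $\mathrm{thick}(\mc J)/\mc D\to\Ind(\mc D)^{\omega_1}/\mc D$, and both numerators are flasque.
\end{proof}

Following the definition of $\THH$ of an exact category in \cite{DM}, we extend invariants of additive categories to pairs.

\begin{de}
For a reduced functor $E\colon\Cad\to\Sp$, put $E^\sharp(\mc F,\mc X)=\Omega|E(S_\bullet\mc X)|$. It receives a natural map from $E(\mc X)$.
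\end{de}

\begin{lem}\label{lem:split}
Let $E$ be a localizing invariant and $(\mc F,\mc X)$ a split pair. Then $E(\mc X)\simeq E^\sharp(\mc F,\mc X)$. Moreover, if $f_1\to f\to f_2$ is a cofiber sequence of additive functors with values in $\mc X$, then $E(f)\simeq E(f_1)+E(f_2)$.
\end{lem}
\begin{proof}
There are short exact sequences $\mc X\to S_n\mc X\to S_{n-1}\mc X$ whose second functor has a section. So the graded pieces induce an equivalence $E(S_n\mc X)\simeq E(\mc X)^{\oplus n}$. Thus $E(S_\bullet\mc X)$ is the bar construction on $E(\mc X)$. The second claim is the case $n=2$.
\end{proof}

\section{Frobenius presentations}\label{s2}

In this section we write the underlying additive category of a stable category as an additive quotient, in a way that survives both operations on pairs.

\subsection{Closure properties}
For an exact functor $q\colon\mc F\to\mc C$, put $M(x,y)=\fib(\map(x,y)\to\map(qx,qy))$.

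\begin{de}
A \textbf{Frobenius presentation} of $\mc C$ consists of an exact functor $q\colon\mc F\to\mc C$ and pairs $(\mc F,\mc Z)\subset(\mc F,\mc X)$ with $q\mc Z=0$, such that:
\begin{enumerate}
\item[(F1)] $M(x,y)$ is connective for all $x,y\in\mc X$;
\item[(F2)] every $x\in\mc X$ admits a map $x\to z$ with $z\in\mc Z$ and $z/x\in\mc X$;
\item[(F3)] every object of $\mc C$ is a retract of an object of $q\mc X$.
\end{enumerate}
\end{de}

By (F1), $\map(x,z)$ and $\map(z,x)$ are connective for $x\in\mc X$ and $z\in\mc Z$. In particular $(\mc F,\mc Z)$ is split. Also by (F1), the map $\pi_n\map(x,y)\to\pi_n\map(qx,qy)$ is surjective for $n=0$ and bijective for $n<0$.

\begin{prop}\label{prop:quot}
For a Frobenius presentation, $\mc Z\to\mc X\to\mc C$ is a short exact sequence in $\Cad$.
\end{prop}
\begin{proof}
Let $\mc L\subset\Fun^\times(\mc X,\Sp)$ be the localizing subcategory generated by the functors corepresented by objects of $\mc Z$. For $x\in\mc X$, (F1) gives a cofiber sequence
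\[
M(x,-)\to\tau_{\geq0}\map(x,-)\to\tau_{\geq0}\map(qx,q-).
\]
The last term vanishes on $\mc Z$, so it is right orthogonal to $\mc L$.

Choose $x\to z\to x^{(1)}$ as in (F2). The fiber of $M(x,-)\to\Sigma M(x^{(1)},-)$ is $M(z,-)=\map(z,-)$, which lies in $\mc L$. Iterating, we obtain a sequence
\[
M(x,-)\to\Sigma M(x^{(1)},-)\to\Sigma^2M(x^{(2)},-)\to\cdots
\]
whose maps have fibers in $\mc L$. Its colimit vanishes by (F1). Hence $M(x,-)\in\mc L$.

It follows that $\tau_{\geq0}\map(qx,qy)$ is the mapping spectrum in $\Stab\mc X/\Stab\mc Z$. So $\mc X/\mc Z\to\mc C$ is fully faithful, and it is an equivalence by (F3).
\end{proof}

The axioms can be checked on generators.

\begin{lem}\label{lem:gen}
Let $\mc Z_0\subset\mc X_0$ be classes of objects of $\mc F$ with $q\mc Z_0=0$ which satisfy \textup{(F1)} and \textup{(F2)}. If $\la q\mc X_0\ra=\mc C$, then $\la\mc Z_0\ra\subset\la\mc X_0\ra$ is a Frobenius presentation.
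\end{lem}
\begin{proof}
Condition (F1) passes to extensions and retracts in each variable.

For (F2), let $x_1\to x\to x_2$ be an extension, and suppose that $x_i\to z_i$ are given. The map $x_1\to z_1$ extends to $x$, because $\pi_{-1}\map(x_2,z_1)=0$. The cofiber of the resulting map $x\to z_1\oplus z_2$ is an extension of $z_2/x_2$ by $z_1/x_1$. If instead $x\oplus y\to z$ is given, then $z/x$ is an extension of $z/(x\oplus y)$ by $y$.

For (F3), an extension of a retract of $qx_2$ by a retract of $qx_1$ is a retract of an extension of $qx_2$ by $qx_1$. The latter lifts to $\la\mc X_0\ra$, since $q$ is bijective on $\pi_{-1}\map(x_2,x_1)$.
\end{proof}

\begin{prop}\label{prop:closure}
If $\mc Z\subset\mc X$ is a Frobenius presentation of $\mc C$, then $S_n\mc Z\subset S_n\mc X$ is one of $S_n\mc C$, and $\mc Z'\subset\mc X'$ is one of $\Calk\mc C$.
\end{prop}
\begin{proof}
Let $\iota_ix\in S_n\mc F$ be the sequence that is $0$ before the index $i$ and constant at $x$ from $i$ on. Then $\map(\iota_ix,\iota_jy)$ is $\map(x,y)$ for $j\leq i$, and $0$ otherwise. So Lemma \ref{lem:gen} applies to the classes of all $\iota_iz$ and all $\iota_ix$.

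For the Calkin construction, we apply Lemma \ref{lem:gen} to the images of $\mc Z^\env\subset\mc X^\env$. Condition (F1) is Lemma \ref{lem:conn} for $N=M$. For (F2), let $x=\colim x_n$. The preceding proof inductively produces compatible maps $x_n\to z_n$ with $z_n/z_{n-1}\in\mc Z$, such that the cofiber of $z_{n-1}/x_{n-1}\to z_n/x_n$ lies in $\mc X$. Now pass to the colimit.

Finally, every object of $\Ind(\mc C)^{\omega_1}$ is a retract of a sequential colimit of objects of $\mc C$. By (F3) we may take the terms to be of the form $qx_n$, and by (F1) the transition maps lift to $x_n\to x_{n+1}$. Inductively replace $x_{n+1}$ by $x_{n+1}\oplus z$, for a map $x_n\to z$ as in (F2). This does not change the image under $q$, and it makes $x_{n+1}/x_n$ an extension of $z/x_n$ by the old $x_{n+1}$. So the colimit lies in $q(\mc X^\env)$.
\end{proof}

Applying Proposition \ref{prop:quot} in each simplicial degree, we obtain:

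\begin{cor}\label{cor:sharp}
For a localizing invariant $E$ and a Frobenius presentation, $E^\sharp(\mc F,\mc Z)\to E^\sharp(\mc F,\mc X)\to E^\sharp(\mc C,\mc C)$ is a cofiber sequence.
\end{cor}

\subsection{Chain complexes}
Let $\Fil\mc D\subset\Fun(\Z,\mc D)$ consist of the $x$ that vanish for $i\ll0$ and are constant for $i\gg0$. Let $q(x)=x_\infty$ be the colimit, and let $\Ac\mc D=\ker q$. The sequence $\Ac\mc D\to\Fil\mc D\to\mc D$ is short exact. The functor
\[
\gr\colon\Fil\mc D\to\mc D^{(\Z)},\qquad\gr_ix=\Sigma^{-i}(x_i/x_{i-1}),
\]
is a motivic equivalence, being a filtered colimit of functors that split finite semi-orthogonal decompositions.

For $e\in\mc D$, let $e\{i\}$ be $0$ below the index $i$ and constant at $\Sigma^ie$ from $i$ on. There is a natural cofiber sequence
\begin{equation}\label{eq:cone}
x\to Cx\to\sigma x,\qquad(\sigma x)_i=\Sigma x_{i-1},\qquad(Cx)_i=x_i/x_{i-1}.
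\end{equation}
Here $Cx\in\Ac\mc D$ and $\sigma(e\{i\})=e\{i+1\}$. We have $\map(e\{i\},y)=\map(\Sigma^ie,y_i)$, and hence
\begin{equation}\label{eq:M}
M(e\{i\},y)=\Sigma^{-i-1}\map(e,y_\infty/y_i).
\end{equation}
In particular $M(e\{i\},f\{j\})$ vanishes for $j\leq i$, and equals $\Sigma^{j-i-1}\map(e,f)$ for $j>i$.

For a pair $(\mc D,\mc E)$, put $\Ch\mc E=\la e\{i\}:e\in\mc E,\ i\in\Z\ra$. For $B\in\Cad$, take $\mc D=\Stab B$ and let
\[
\mc Z(B)=\la C(b\{i\}):b\in B,\ i\in\Z\ra=\{z\in\Ac\mc D: z_i\in\Sigma^iB\text{ for all }i\}.
\]
Its thick closure is $\Ac\mc D$. By \eqref{eq:cone}, \eqref{eq:M} and Lemma \ref{lem:gen}, \emph{the inclusion $\mc Z(B)\subset\Ch B$ is a Frobenius presentation of $\Stab B$}.

The next proposition provides the Euler characteristic. It does not assume that $E$ preserves any filtered colimits.

\begin{prop}\label{prop:euler}
Every localizing invariant $E\colon\Cad\to\Sp$ inverts the functor $\mc Z(B)\times B\to B^{(\Z)}$ given by $\gr$ and the inclusion in degree $0$.
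\end{prop}
\begin{proof}
Define $d\colon B^{(\Z)}\to\mc Z(B)$ by $d(b)=\bigoplus_iC(b_i\{i\})$, and $c\colon\mc Z(B)\to B^{(\Z)}$ by $c(z)=(\Sigma^{-i}z_i)_i$. Then $cd\simeq\id$. We claim that $E(dc)\simeq\id$.

For $z\in\mc Z(B)$, let $t_{\geq n}z$, $t_{<n}z$ and $t_nz$ be obtained by replacing the terms outside the indicated range by $0$. The following sums are finite on each object, so they form a cofiber sequence of endofunctors of $\mc Z(B)$:
\[
\bigoplus_{n\geq1}t_{\geq n}\to\bigoplus_{n\geq0}t_{\geq n}\to\bigoplus_{n\geq0}t_n .
\]
The middle term is also the direct sum of the first term and $t_{\geq0}$. By Lemma \ref{lem:split}, $E(t_{\geq0})\simeq E(\bigoplus_{n\geq0}t_n)$. Likewise, the cofiber sequence
\[
\bigoplus_{n<0}t_n\to\bigoplus_{n\leq0}t_{<n}\to\bigoplus_{n\leq-1}t_{<n}
\]
gives $E(t_{<0})\simeq E(\bigoplus_{n<0}t_n)$. The claim now follows from $t_{\geq0}\to\id\to t_{<0}$.

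It remains to treat the composite $B^{(\Z)}\times B\to B^{(\Z)}$ obtained by precomposing with $d$. A matrix over $\N$ with finitely supported columns defines a functor $B^{(I)}\to B^{(J)}$, compatibly with sums and products up to isomorphism. Taking differences, we see that $I\mapsto E(B^{(I)})$ extends to an additive functor from free abelian groups to the homotopy category of spectra. Our composite corresponds to the isomorphism
\[
\Z[t^{\pm1}]\oplus\Z\to\Z[t^{\pm1}],\qquad(f,a)\mapsto(1+t)f+a.\qedhere
\]
\end{proof}

\section{Maps between motives of additive categories}\label{s3}

We first compute maps in a larger category of motives, where only $\omega_1$-filtered colimits are preserved.

Let $\mc S$ be the localization of spectral presheaves on countable additive categories which makes the Yoneda functor reduced and localizing. Extending by $\omega_1$-filtered colimits gives $\gamma\colon\Cad\to\mc S$. Every short exact sequence is an $\omega_1$-filtered colimit of short exact sequences of countable categories \cite[Proposition 7.3(1)]{LLS}. Hence $\gamma$ is the universal $\omega_1$-finitary localizing invariant. The objects $\gamma A$, for $A$ countable, are compact generators of $\mc S$.

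An $\omega_1$-finitary invariant is finitary exactly when it preserves the canonical presentation of each countable category as a filtered colimit of compact ones. So there is a Bousfield localization $\pi\colon\mc S\to\Mp$ with $\pi\gamma\simeq\U$.

\begin{thm}\label{thm:additive}
For $A,B\in\Cad$ with $A$ countable, the functor $\Phi\pi$ induces an equivalence
\[
\varphi\colon\map_{\mc S}(\gamma A,\gamma B)\to\map_{\Ml}(\Ul(A),\Ul(B)).
\]
\end{thm}
\begin{proof}
Fix $A$, and regard the source and target as functors $P$ and $G$ of $B$. Both are $\omega_1$-finitary localizing invariants. By the Yoneda lemma, transformations from $P$ to any such invariant $E$ are classified by $E(A)$. Let $h(B)$ be the group completion of $\Map_{\Cad}(A,B)$, and let $\eta\colon h\to P$ be the natural map. Put $F(\mc C)=\map(\Ul(A),\Ul(\mc C))$ for $\mc C\in\Cp$, so that $G=F\circ\Stab$.

\emph{Step 1: a natural retraction.} For $\mc D=\Stab B$, consider the pairs
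\[
\mathsf Z=(\Ac\mc D,\mc Z(B)),\quad\mathsf X=(\Fil\mc D,\Ch B),\quad\mathsf C=(\mc D,\mc D),\quad\mathsf B=(\mc D,B),\quad\mathsf G=(\mc D^{(\Z)},B^{(\Z)}).
\]
They are functorial in $B$. There are morphisms $\mathsf Z\to\mathsf X\to\mathsf C$, $\gr\colon\mathsf X\to\mathsf G$ and $(-)\{0\}\colon\mathsf B\to\mathsf X$. Apply $(-)'$ twice. Call a reduced functor $\Theta$ from pairs to spectra \emph{admissible} if, for every $B$,
\[
\cofib\big(\Theta\mathsf Z''\to\Theta\mathsf X''\big)\xrightarrow{\sim}\Theta\mathsf C''
\qquad\text{and}\qquad
\Theta\mathsf B''\xrightarrow{\sim}\cofib\big(\Theta\mathsf Z''\to\Theta\mathsf G''\big).
\]
In that case $\gr$ induces a map $r_\Theta\colon\Theta\mathsf C''\to\Theta\mathsf B''$. It is a retraction of $\Theta\mathsf B''\to\Theta\mathsf C''$, and it is natural in both $B$ and $\Theta$.

If $E$ is a localizing invariant of additive categories, then $E^\sharp$ is admissible. Indeed, the first condition follows from Proposition \ref{prop:closure} and Corollary \ref{cor:sharp}. The pairs $\mathsf Z,\mathsf B,\mathsf G$ are split, so the second follows from Lemma \ref{lem:split}, the sequence \eqref{eq:calk} and Proposition \ref{prop:euler}.

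The functor $\bar F(\mc F,\mc X)=F(\mc F)$ is admissible too, by Proposition \ref{prop:euler} for $G$. Since $\mathsf B\to\mathsf C$ is the identity on ambient categories, $r_{\bar F}$ is the identity of $F(\Calk^2\mc D)$.

\emph{Step 2: a section in degrees $\geq-2$.} Put $L(B)=\Omega^2h^\sharp(\mathsf C'')$, and define
\[
\rho\colon L(B)\xrightarrow{\eta^\sharp}\Omega^2P^\sharp(\mathsf C'')\xrightarrow{r}\Omega^2P^\sharp(\mathsf B'')\simeq\Omega^2P(B'')\simeq P(B).
\]
We claim that $\varphi\rho$ identifies $L$ with $\tau_{\geq-2}G$.

The functors $\Stab S_n\mc X\to S_n\mc F$ give a transformation $G^\sharp\to\Omega|F(S_\bullet-)|\simeq\bar F$. By Lemma \ref{lem:bounded}, it is an equivalence on $\mathsf B''$. By the naturality of $r$, the map $\varphi\rho$ is therefore $\Omega^2$ of the composite
\begin{equation}\label{eq:can}
h^\sharp(\mc C,\mc C)\to G^\sharp(\mc C,\mc C)\to F(\mc C),\qquad\mc C=\Calk^2\mc D .
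\end{equation}

For any $\mc C\in\Cp$, the spectrum $h^\sharp(\mc C,\mc C)$ is by definition the connective $K$-theory of $\Fun^{\mathrm{ex}}(\Stab A,\mc C)$. Consider the natural maps
\[
h(\mc C)\to\tau_{\geq0}K(\Fun^{\mathrm{ex}}(\Stab A,\mc C))\to F(\mc C),
\]
the second being the canonical map. Their composite sends a functor to its map of motives. Apply $\Omega|-(S_\bullet\mc C)|$. The first map becomes an equivalence, the second is unchanged by additivity, and the composite becomes \eqref{eq:can}. So \eqref{eq:can} is the canonical map, and the claim follows from Theorem \ref{thm:efi}.

\emph{Step 3: conclusion.} For a product-preserving functor $D\colon\Cad\to\Sp$, the sequence \eqref{eq:calk} gives a natural map $D(B)\to\Omega D(B')$. Let $D^\infty$ be the colimit of its iterates. Then $D\simeq D^\infty$ if $D$ is localizing, and $D^\infty=0$ if $D$ is uniformly bounded above. Hence $\rho$ extends to $\rho^\infty\colon L^\infty\to P$, and $\varphi\rho^\infty$ is an equivalence. This gives a splitting $P\simeq L^\infty\oplus\fib(\varphi)$.

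Since $r$ is a retraction, $\eta$ is the composite
\[
h(B)\to\Omega^2h(B'')\to L(B)\xrightarrow{\rho}P(B).
\]
So the projection $P\to\fib(\varphi)$ kills the class of $\id_A$. Its target is an $\omega_1$-finitary localizing invariant, so the projection is null by the universal property of $P$. Thus $\fib(\varphi)=0$.
\end{proof}

We can now descend to $\Mp$.

\begin{cor}\label{cor:unit}
For every $B\in\Cad$, the unit $\U(B)\to R\Phi\,\U(B)$ is an equivalence.
\end{cor}
\begin{proof}
Let $\pi^R$ be the fully faithful right adjoint of $\pi$. Theorem \ref{thm:additive} says that the unit $\gamma B\to\pi^RR\,\Ul(B)$ is an equivalence. In particular $\gamma B$ lies in the image of $\pi^R$, so $\gamma B\simeq\pi^R\U(B)$. The claim follows.
\end{proof}

\begin{cor}\label{cor:extend}
Every $\omega_1$-finitary localizing invariant $E$ of additive categories, with values in a cocomplete stable category, extends along $\Stab$ to an $\omega_1$-finitary localizing invariant on $\Cp$.
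\end{cor}
\begin{proof}
Write $E=\bar E\gamma$, where $\bar E$ preserves colimits, and take $\bar E\circ\pi^RR\circ\Ul$. This restricts to $E$ by Theorem \ref{thm:additive}. The functor $\pi^RR$ is exact, and it preserves $\omega_1$-filtered colimits because its left adjoint takes compact generators to $\omega_1$-compact objects.
\end{proof}

\section{Connective prestable motives}\label{s4}

The functor $R$ does not preserve sums, as Section \ref{s5} will show. So Corollary \ref{cor:unit} does not formally extend to $\Mc$. We bridge the gap by proving that an extension of additive motives is again an additive motive.

\subsection{Hereditary pairs}
We use two facts about dualizable additive categories, whose motives in $\Ml$ we also denote by $\Ul$.
\begin{enumerate}
\item[(D1)] Let $I\to P\to Q$ be short exact in $\Cad$, and let $\mc A\to\mc P_\Sigma(Q)$ be an internal left adjoint from a dualizable additive category. Then $\mc A_1=\mc A\times_{\mc P_\Sigma(Q)}\mc P_\Sigma(P)$ is dualizable additive, both projections are internal left adjoints, and $\mc P_\Sigma(I)\to\mc A_1\to\mc A$ is short exact \cite[Corollary 3.13 and Proposition 3.18]{LLS}.
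\item[(D2)] The motive of a dualizable additive category is the motive of a small additive category \cite[Proposition 7.27]{LLS}.
\end{enumerate}

\begin{de}
A pair $(\mc D,\mc E)$ is \textbf{hereditary} if $\mc D$ is countable, $\mc D$ is the thick closure of $\mc E$, and $\map(e,f)$ is $(-1)$-connective for all $e,f\in\mc E$. An object $p\in\mc E^\env$ is \textbf{injective} if $\map(e,p)$ is connective for all $e\in\mc E$.
\end{de}

The following lemma is a case of the construction in \cite{LS}.

\begin{lem}\label{lem:inj}
Let $(\mc D,\mc E)$ be hereditary. The thick closure of the injective objects contains $\mc D$, and their images in $\Calk\mc D$ have connective mapping spectra.
\end{lem}
\begin{proof}
Start with $e\in\mc E$. Successively kill the classes in $\pi_{-1}\map(f,-)$, for $f\in\mc E$, by forming the corresponding extensions. Countably many classes appear at each stage, so we may treat them one at a time in a single sequence. The colimit $p$ is injective. The object $p/e\in\mc E^\env$ is injective too, since $\map(f,e)$ is $(-1)$-connective. This proves the first claim. The second is Lemma \ref{lem:conn}.
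\end{proof}

Although $\mc D$ need not have a Frobenius presentation by chain complexes, its Calkin category does. We identify $\Ind(\Fil\mc D)$ with $\Fun(\Z,\Ind\mc D)$.

\begin{prop}\label{prop:her}
Let $(\mc D,\mc E)$ be hereditary, and let $\mc Y\subset(\Ch\mc E)^\env$ consist of the $y$ for which every $\gr_iy$ is injective. Let $\mc Z_1\subset\mc X_1\subset\Calk\Fil\mc D$ be the closures under extensions and retracts of the images of $C\mc Y\subset\mc Y$. Then $\mc Z_1\subset\mc X_1$ is a Frobenius presentation of $\Calk\mc D$. Moreover, $\Stab\mc Z_1\to\Calk\Ac\mc D$ is a motivic equivalence.
\end{prop}
\begin{proof}
We apply Lemma \ref{lem:gen}. Both $C$ and $\sigma$ preserve $\mc Y$, so \eqref{eq:cone} gives (F2).

By \eqref{eq:M}, the functor $M$ is $(-1)$-connective on $\Ch\mc E$. For $y\in\mc Y$, the object $y_\infty/y_i$ is a colimit of finite extensions of the $\Sigma^j\gr_jy$ with $j>i$. Hence $M(e\{i\},y)$ is connective for $e\in\mc E$, and Lemma \ref{lem:conn} gives (F1).

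For (F3), let $c\in\Ind(\mc D)^{\omega_1}$, regarded as a constant filtered object. We build objects $y^n\in\Ch\mc E$ over $c$, starting from $y^0=0$. Given a map $e\{i\}\to c/y^n$, let $y^{n+1}$ be its pullback along $c\to c/y^n$. Then $y^{n+1}/y^n=e\{i\}$, and the given map becomes null in $c/y^{n+1}$. Treating all classes one at a time, we obtain $y\in(\Ch\mc E)^\env$ over $c$ such that
\[
\pi_i\map(e,c/y_i)=0\qquad\text{for all }e\in\mc E,\ i\in\Z .
\]
The spectrum $\map(e,y_i/y_{i-1})$ is $(i-1)$-connective. So $\pi_k\map(e,c/y_{i-1})\to\pi_k\map(e,c/y_i)$ is surjective for $k<i$. By induction on $i-k$, the spectrum $\map(e,c/y_i)$ is $(i+1)$-connective. It follows that $\map(e,y_i/y_{i-1})$ is $i$-connective, so $y\in\mc Y$. It also follows that $\colim_ic/y_i=0$, so $y_\infty\simeq c$.

Finally, $C\mc Y\subset\Ind(\Ac\mc D)^{\omega_1}$ is closed under countable sums, and it contains $C(p\{i\})$ for every injective $p$. By Lemma \ref{lem:inj}, its thick closure contains $\Ac\mc D$. Now apply Lemma \ref{lem:bounded}.
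\end{proof}

\begin{prop}\label{prop:fiber}
Let $(\mc D,\mc E)$ be hereditary and let $A\in\Cad$ be countable. The fiber of any map $f\colon\Ul(A)\to\Sigma^2\Ul(\mc D)$ is the motive of a small additive category.
\end{prop}
\begin{proof}
By Theorem \ref{thm:efi}, $f$ comes from a class in $K_0$ of a stable functor category. It is therefore induced by an additive functor $A\to\Calk^2\mc D$.

By Propositions \ref{prop:her}, \ref{prop:closure} and \ref{prop:quot}, the sequence $\mc Z_1'\to\mc X_1'\to\Calk^2\mc D$ is short exact in $\Cad$. Pulling it back to $\mc P_\Sigma(A)$ by (D1), we obtain a dualizable additive category $\mc A_1$ and a map of cofiber sequences
\[
\begin{array}{ccccc}
\Ul(\mc Z_1')&\to&\Ul(\mc A_1)&\to&\Ul(A)\\
\downarrow&&\downarrow&&\downarrow{\scriptstyle f}\\
\Ul(\Calk^2\Ac\mc D)&\to&\Ul(\Calk^2\Fil\mc D)&\to&\Ul(\Calk^2\mc D).
\end{array}
\]
The left vertical map is an equivalence, by Proposition \ref{prop:her} and Lemma \ref{lem:bounded}. So $\fib(f)$ is the fiber of the middle vertical map.

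Let $H\subset\Calk(\mc D^{(\Z)})$ be the closure under extensions and retracts of the images of the injectives of the hereditary pair $(\mc D^{(\Z)},\mc E^{(\Z)})$. By Lemmas \ref{lem:inj} and \ref{lem:bounded}, $H$ has connective mapping spectra, and $\Stab H'\to\Calk^2(\mc D^{(\Z)})$ is a motivic equivalence. The motivic equivalence $\gr$ takes $\mc X_1$ to $H$, hence $\mc X_1'$ to $H'$. Thus
\[
\fib(f)\simeq\fib\big(\Ul(\mc A_1)\to\Ul(H')\big),
\]
where the map is induced by the internal left adjoint $\mc A_1\to\mc P_\Sigma(\mc X_1')\to\mc P_\Sigma(H')$.

Pull back $H\to H^{\mathrm{big}}\to H'$ along this functor. Since $H^{\mathrm{big}}$ is flasque, (D1) yields a dualizable additive category with motive $\fib(f)$. We conclude by (D2).
\end{proof}

Extensions are classified by maps into a single suspension. To apply the proposition, we therefore need a hereditary desuspension.

\begin{lem}\label{lem:desusp}
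For every countable $B\in\Cad$, there is a hereditary pair $(\mc D,\mc E)$ with
\[
\Ul(\mc D)\simeq\Sigma^{-1}\Ul(B)\oplus\Ul(B^{(\N)}).
\]
\end{lem}
\begin{proof}
In the pullback of $\gr\colon\Fil\Sp^\omega\to(\Sp^\omega)^{(\Z)}$ along itself, let $x_n$ be the object whose two components are $0$ below the index $-n$ and constant at $\Sph$ from $-n$ on. Then $\map(x_n,x_m)$ is $\Sph\times\Sph$ for $n<m$, is $\Sph$ for $n=m$, and is $0$ for $n>m$. Let $\mc P$ be the thick closure of the $x_n$ for $n\geq0$. Let $\mc K\subset\mc P$ be the thick closure of the cofibers $k_n$ of the maps $(1,1)\colon x_n\to x_{n+1}$.

The ind-object $\colim_mx_m$ is right orthogonal to $\mc K$. Hence all $x_n$ become isomorphic in $\mc P/\mc K$, with endomorphisms $\colim_m\map(x_n,x_m)=\Sph\times\Sph$. So $(q,q)$ identifies $\mc P/\mc K$ with $\Sp^\omega\times\Sp^\omega$.

Put $\mc D=\mc K\otimes\Stab B$ and $\mc E=\la k_n\otimes b:n\geq0,\ b\in B\ra$. This pair is hereditary, since $\map(k_n,k_m)$ is $(-1)$-connective. The $x_n$ form a full exceptional sequence in $\mc P$. Therefore $\Ul(\mc D)$ is the fiber of the map $\bigoplus_\N\Ul(B)\to\Ul(B)^{\oplus2}$ which is the diagonal on each summand. This fiber is as stated.
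\end{proof}

\subsection{The comparison theorem}
Let $\mc M_0\subset\Mp$ be the full subcategory of objects equivalent to $\U(A)$ for a countable $A$.

\begin{thm}\label{thm:ext}
The subcategory $\mc M_0$ is closed under extensions and countable colimits.
\end{thm}
\begin{proof}
It is closed under countable sums. It is closed under suspension by \eqref{eq:calk} and Lemma \ref{lem:size}. So it suffices to treat extensions, as cofibers are then included.

Let $X=\fib(f\colon\U(A)\to\Sigma\U(B))$, with $A$ and $B$ countable. Choose a countable $A_1$ with $\U(A_1)\simeq\Sigma^2\U(B^{(\N)})$, and choose $\mc D$ as in Lemma \ref{lem:desusp}. Then $\Phi X$ is the fiber of
\[
\Phi f\oplus\id\colon\Ul(A\times A_1)\to\Sigma^2\Ul(\mc D).
\]
By Proposition \ref{prop:fiber}, $\Phi X\simeq\Phi\,\U(C)$ for some $C\in\Cad$. By Corollary \ref{cor:unit} and the exactness of $R\Phi$,
\[
X\simeq R\Phi X\simeq R\Phi\,\U(C)\simeq\U(C).
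\]
Since $X$ is $\omega_1$-compact, Lemma \ref{lem:size} allows us to take $C$ countable.
\end{proof}

\begin{thm}\label{thm:main}
We have $\Mc\simeq\Ind_{\omega_1}(\mc M_0)$. For every bounded below $X\in\Mp$, the unit $X\to R\Phi X$ is an equivalence. Consequently $\map(Y,X)\simeq\map(\Phi Y,\Phi X)$ for all $Y\in\Mp$.
\end{thm}
\begin{proof}
The objects of $\mc M_0$ are $\omega_1$-compact, and $\mc M_0$ is closed under countable colimits. So $\Ind_{\omega_1}(\mc M_0)\to\Mp$ is fully faithful and preserves colimits. Its image $\mc M$ is contained in $\Mc$ and contains every $\U(B)$.

We check that $\mc M$ is closed under extensions. Let $X_1\to X\to X_2$ be an extension with $X_1,X_2\in\mc M$. Writing $X_2$ as an $\omega_1$-filtered colimit and pulling back, we may assume that $X_2\in\mc M_0$. Write $X_1$ as an $\omega_1$-filtered colimit of objects $X_{1,\alpha}\in\mc M_0$. The map $X_2\to\Sigma X_1$ factors through some $\Sigma X_{1,\alpha}$. So $X$ is a colimit of extensions of objects of $\mc M_0$, and $X\in\mc M$ by Theorem \ref{thm:ext}. Thus $\mc M=\Mc$.

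The unit is an equivalence on $\mc M_0$, by Corollary \ref{cor:unit}. The functor $R\Phi$ preserves shifts and $\omega_1$-filtered colimits, so the unit is an equivalence on all bounded below objects.
\end{proof}

\section{Unbounded prestable motives}\label{s5}

We now construct a map of localizing motives that has no prestable lift. It is detected by the colimit-preserving functor
\[
T\colon\Ml\to\Cyc
\]
induced by $\THH$, with values in the cyclotomic spectra of \cite{NS}. We call a cyclotomic spectrum $m$-connective if its underlying spectrum is. The connective objects form the connective part of an accessible $t$-structure, and $\THH(\Fp_p)$ lies in its heart \cite[Theorems 1 and 2]{AN}. The latter result is stated $p$-typically, but it also holds in $\Cyc$, because $\THH(\Fp_p)^{tC_\ell}=0$ for $\ell\neq p$. Explicitly,
\begin{equation}\label{eq:AN}
\Map_{\Cyc}(V,\Sigma^{-n}\THH(\Fp_p))\simeq *\qquad\text{if $V$ is $(-m)$-connective and $n>m$.}
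\end{equation}

\subsection{Residue pairings}
Put $Y=\fib(\U(\Z[y])\to\U(\Z[y^{\pm1}]))$. Then $\Phi Y=\Ul(\mc N)$, where $\mc N\subset\Perf(\Z[y])$ is the thick closure of $\Z=\Z[y]/y$. Let $\mc N_j$ be the thick closure of $\Z$ in the derived category of $\Z[y]/y^j$. Restriction of scalars gives $\mc N=\colim_j\mc N_j$, since
\[
\colim_j\mathrm{Ext}^*_{\Z[y]/y^j}(\Z,\Z)=\mathrm{Ext}^*_{\Z[y]}(\Z,\Z).
\]
Let $\xi=\partial(y^{-1})\in\THH_{-1}(\mc N)$, where $\partial$ is the boundary map from $\THH_0(\Z[y^{\pm1}])$. Fix $j_0\geq2$ and a lift $\xi_0\in\THH_{-1}(\mc N_{j_0})$ of $\xi$.

\begin{prop}\label{prop:residue}
Let $n>0$ be odd, let $j\geq j_0$, and let $p\geq(n+3)j$ be prime. There is a map $u\colon\Ul(\mc N_j)\to\Sigma^{-n}\Ul(\Fp_p)$ such that $T(u)$ does not kill the image of $\xi_0$.
\end{prop}
\begin{proof}
Write $n=2i+1$, and recall B\"okstedt's theorem $\THH_*(\Fp_p)=\Fp_p[\mu]$, where $|\mu|=2$. We first find a class $\kappa\in K_n(\Fp_p[y]/y^j)$ with Dennis trace $\pm\mu^i\,dy$.

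We use the weight decomposition of \cite{HM}; see also \cite{Spe}. It reads
\[
\THH(\Fp_p[y]/y^j,(y))\simeq\bigoplus_{w\geq1}\THH(\Fp_p)\otimes B_w ,
\]
where $B_w$ is the weight $w$ part of the cyclic bar construction of the pointed monoid $\{0,1,y,\dots,y^{j-1}\}$. The Frobenius multiplies weights by $p$. We have $B_1=S^1_+$. A $k$-simplex other than the base point has weight at most $(k+1)(j-1)$, so $B_w$ has cells only in dimensions $\geq w/j-1$.

Let $V$ be the cyclotomic summand formed by the weights $p^s$ with $s\geq0$, and let $V_1\subset V$ be the part with $s\geq1$. Then $V_1$ is $(n+2)$-connective, so $\TC(V_1)$ is $(n+1)$-connective \cite[\S2]{CMM}. The quotient $V/V_1=\THH(\Fp_p)\otimes S^1_+$ is induced, so its Tate construction vanishes and
\[
\TC(V/V_1)\simeq(V/V_1)^{hS^1}\simeq\Sigma\THH(\Fp_p).
\]
The generator in degree $n$ maps to $\pm d(\mu^iy)=\pm\mu^i\,dy$ in $\pi_n(V/V_1)=\pi_nV$, and it lifts to $\pi_n\TC(V)$. Relative $K$-theory and relative $\TC$ agree for the nilpotent ideal $(y)$ \cite{McC}. This produces $\kappa$.

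The tensor product over $\Z[y]/y^j$ defines a functor
\[
\mc N_j\otimes\Perf(\Fp_p[y]/y^j)\to\Perf(\Fp_p).
\]
Let $u$ be given by pairing with $\kappa$. The induced pairing on $\THH$ is $\THH(\Fp_p)$-linear in the second variable, and $dy$ comes from $\THH_1(\Z[y])$. So $T(u)$ sends the image of $\xi_0$ to $\pm\mu^i\la\xi,dy\ra$, where $\la\xi,dy\ra\in\THH_0(\Z)=\Z$ is the image of $\xi\cdot dy$ under the forgetful functor $\mc N\to\Perf(\Z)$.

As $\partial$ is $\THH(\Z[y])$-linear, $\xi\cdot dy=\pm\partial(y^{-1}dy)$. Up to sign, $y^{-1}dy$ is the trace of $y\in K_1(\Z[y^{\pm1}])$, whose boundary is $[\Z]\in K_0(\mc N)$. Hence $\la\xi,dy\ra=\pm1$.
\end{proof}

The maps $u$ exist on larger and larger stages $\mc N_j$ as $p$ grows. They therefore assemble to a map on $\mc N$ modulo finite sums.

\begin{prop}\label{prop:phantom}
Let $(n_k)_{k\geq0}$ be positive odd integers, and choose primes $p_k\geq(n_k+3)(j_0+k)$. Put $X=\bigoplus_k\Sigma^{-n_k}\U(\Fp_{p_k})$. There is a map
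\[
v\colon\Phi Y\to\Sigma\Phi X
\]
with the following property. Let $\alpha\colon V\to T\Phi Y$ be a map of cyclotomic spectra whose image on $\pi_{-1}$ contains $\xi$, and suppose that $V$ is $(-m)$-connective for some $m<\min_kn_k$. Then $T(v)\circ\alpha\neq0$.
\end{prop}
\begin{proof}
Put $X_k=\Sigma^{-n_k}\Ul(\Fp_{p_k})$ and $Q=\cofib(\bigoplus_kX_k\to\prod_kX_k)$, formed in $\Ml$. Choose $u_k\colon\Ul(\mc N_{j_0+k})\to X_k$ as in Proposition \ref{prop:residue}.

For each $j\geq j_0$, define $\Ul(\mc N_j)\to\prod_kX_k$ by restricting $u_k$ when $j_0+k\geq j$, and by $0$ otherwise. Consecutive maps differ in only finitely many components, so their composites to $Q$ are compatible up to homotopy. They extend to a map $g\colon\Ul(\mc N)\to Q$. Let $v$ be the composite of $g$ with the boundary map $Q\to\Sigma\Phi X$.

Passing to underlying spectra gives a homomorphism
\[
\pi_{-1}TQ\to\prod_k\pi_{-1}TX_k\Big/\bigoplus_k\pi_{-1}TX_k .
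\]
It sends $T(g)(\xi)$ to the class of $(T(u_k)(\xi_0))_k$, which is nonzero.

Suppose that $T(v)\alpha=0$. Then $T(g)\alpha$ lifts to a cyclotomic map $V\to T(\prod_kX_k)$. Its composite to each $TX_k$ is null by \eqref{eq:AN}. So the displayed homomorphism kills $T(g)(\xi)$, a contradiction.
\end{proof}

\subsection{Failure of fullness and of dualizability}
We apply Proposition \ref{prop:phantom} twice, first with $n_k\to\infty$ and then with $n_k$ constant.

\begin{thm}\label{thm:notfull}
Take $n_k=2k+3$. Then $v\colon\Phi Y\to\Phi\Sigma X$ is not in the image of $\Phi$.
\end{thm}
\begin{proof}
The cyclotomic spectrum $T\Phi Y$ is $(-1)$-connective. Taking $\alpha=\id$ in Proposition \ref{prop:phantom}, we find that $T(v)\neq0$. We show that $T\Phi(w)=0$ for every $w\colon Y\to\Sigma X$.

On additive categories, $\THH$ takes values in $\Cyc_{\geq0}$. Composing with $\Sigma^\infty$ gives a finitary localizing invariant with values in the stabilization $\Sp(\Cyc_{\geq0})$. Let $\widehat T\colon\Mp\to\Sp(\Cyc_{\geq0})$ be the induced functor. By the universal property of $\Mp$, the functor $T\Phi$ factors through $\widehat T$. So it suffices to show that $\widehat T(w)=0$.

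For $m\geq0$, consider the \emph{finite} sums
\[
W_m=\bigoplus_{n_k\leq m}\Sigma^{m-n_k}\THH(\Fp_{p_k})\in\Cyc_{\geq0}.
\]
The loop functor of $\Cyc_{\geq0}$ is $\tau_{\geq0}\Sigma^{-1}$, which kills the heart. Hence $\Omega W_{m+1}\simeq W_m$, and the $W_m$ form a spectrum object $W$. Like every spectrum object, it satisfies $W\simeq\colim_m\Sigma^{-m}\Sigma^\infty W_m$, and this colimit is $\widehat TX$.

Now $\widehat T(\Sigma Y)=\Sigma^\infty V$, where $V=\cofib(\THH(\Z[y])\to\THH(\Z[y^{\pm1}]))$. Therefore
\[
\Map(\widehat TY,\Sigma\widehat TX)\simeq\Map(\Sigma^\infty V,\Sigma^2W)\simeq\Map(V,W_2),
\]
which is contractible because $W_2=0$.
\end{proof}

\begin{thm}\label{thm:notdual}
The category $\Mp$ is not dualizable. In particular, it is not rigid over $\Sp$.
\end{thm}
\begin{proof}
Suppose that $\Mp$ is dualizable. Then $Y$ is a filtered colimit of objects $Y_\beta$ for which the maps $Y_\beta\to Y$ are compact morphisms \cite{Efi24}. In particular, for any map from $Y$ to a direct sum, the restriction to $Y_\beta$ factors through a finite subsum.

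Each $Y_\beta$ is a filtered colimit of objects in the thick subcategory generated by the $\U(A)$. Since $T\Phi$ preserves colimits, there is an object $Y_0$ of this thick subcategory and a compact morphism $a\colon Y_0\to Y$ such that $\xi$ lies in the image of $T\Phi(a)$ on $\pi_{-1}$. The cyclotomic spectrum $T\Phi Y_0$ is $(-m)$-connective for some $m\geq0$.

Apply Proposition \ref{prop:phantom} with all $n_k$ equal to an odd integer $n>m+1$. Then $X$ is bounded below. By Theorem \ref{thm:main}, $v=\Phi(w)$ for some $w\colon Y\to\Sigma X$. The composite $wa$ factors through a finite sum of objects $\Sigma^{1-n}\U(\Fp_{p_k})$. Hence $T(v)\circ T\Phi(a)=0$ by \eqref{eq:AN}. This contradicts Proposition \ref{prop:phantom}.

Finally, rigid categories are dualizable.
\end{proof}

\subsection{Questions}
Our arguments leave the following two points open.

\begin{quest}
Which finitary localizing invariants $\Cad\to\Sp$ admit a \emph{finitary} extension to $\Cp$?
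\end{quest}

\begin{quest}
Is $\Phi$ conservative on all of $\Mp$?
\end{quest}

\end{document}
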